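\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label={\textnormal{(\roman*)}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\D}{\mathcal{D}^{s,p}}
\newcommand{\CH}{\mathcal{C}_{N,s,p}}
\newcommand{\ps}{p_s^\ast}
\newcommand{\fl}{(-\Delta_p)^s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Second-order asymptotics with Hardy potential]{Second-order asymptotics of solutions to the critical fractional $p$-Laplace equation with Hardy potential}
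\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finite energy solutions of
\[
\fl u-\mu\frac{|u|^{p-2}u}{|x|^{ps}}=|u|^{\ps-2}u\quad\text{in }\RN,
\]
where $N\ge2$, $0<s<1<p$ and $ps<N$. Let $\mu_1<\mu_2$ be the exponents of the power solutions of the homogeneous equation. For every $\mu$ below the Hardy constant, negative values included, and with no assumption on the sign or symmetry of $u$, we prove that $|x|^{\mu_1}u$ and $|x|^{\mu_2}u$ converge at a power rate at the origin and at infinity, respectively. For positive $u$ and positive $\mu$ we describe the next term of both expansions, for all $p$, by means of an explicit indicial function. If $1<p\le3$, this term is an explicit nonzero power at the origin, which gives the optimal rate. The same holds at infinity if $2\le p\le3$, while for $p<2$ two exponents compete there. For $p>5$, non-real indicial roots can come first.
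\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the behavior, near the origin and at infinity, of weak solutions of
\begin{equation}\label{eq}
\fl u-\mu\frac{J_p(u)}{|x|^{ps}}=|u|^{\ps-2}u\quad\text{in }\RN,\qquad u\in\D(\RN).
\end{equation}
Throughout, $N\ge2$, $s\in(0,1)$, $p\in(1,\infty)$, $ps<N$, $\ps=\frac{Np}{N-ps}$, $J_p(a)=|a|^{p-2}a$, and
\[
\fl u(x)=2\,\pv\int_{\RN}\frac{J_p(u(x)-u(y))}{|x-y|^{N+ps}}\,dy .
\]
We assume $\mu<\CH$, where $\CH$ is the best constant, found by Frank and Seiringer \cite{FS}, in
\begin{equation}\label{hardy}
\CH\int_{\RN}\frac{|f|^p}{|x|^{ps}}\,dx\le[f]_{s,p}^p:=\int_{\RN}\int_{\RN}\frac{|f(x)-f(y)|^p}{|x-y|^{N+ps}}\,dx\,dy .
\end{equation}

In the local case $s=1$ with $\mu>0$, Abdellaoui, Felli and Peral \cite{AFP} analyzed radial solutions through an ordinary differential equation. Xiang \cite{X} obtained sharp power bounds without symmetry, and Oliva, Sciunzi and Vaira \cite{OSV} showed that positive solutions are radial. For negative $\mu$, nonradial positive solutions can exist already when $p=2$, see Terracini \cite{T}.

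In the fractional case with $p=2$, local asymptotics at the origin are due to Fall and Felli \cite{FF}, two-sided bounds to Dipierro, Montoro, Peral and Sciunzi \cite{DMPS}, and exact limits of extremals to Ghoussoub, Robert, Shakerian and Zhao \cite{GRSZ}. For general $p$ and $\mu=0$, Brasco, Mosconi and Squassina \cite{BMS} determined the decay of the Sobolev extremals.

To state the closest earlier results, fix $e\in\Sp$ and set
\[
r_H=\frac{N-ps}{p},\qquad G(h)=2\int_{\Sp}(2\cosh h-2e\cdot\theta)^{-\frac{N+ps}{2}}\,d\theta .
\]
For $-\frac{ps}{p-1}<r<\frac{N}{p-1}$ one has $\fl|x|^{-r}=\Lambda(r)|x|^{-ps-(p-1)r}$, where
\begin{equation}\label{Lambda}
\Lambda(r)=\pv\int_{\R}J_p(1-e^{-rh})\,e^{pr_Hh/2}G(h)\,dh .
\end{equation}
The equation $\Lambda(r)=\mu$ has exactly two roots $\mu_1<r_H<\mu_2$, and $\mu_1$ has the sign of $\mu$ (Lemma \ref{lem:index}). For $0<\mu<\CH$ and $u>0$, Li, Shen and Wang \cite[Theorem 1.1]{LSW1} proved that
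\begin{equation}\label{twosided}
C^{-1}\le|x|^{\mu_1}(1+|x|)^{\mu_2-\mu_1}u(x)\le C .
\end{equation}
Under the same assumptions they showed in \cite{LSW2} that $u$ is radial, and that $|x|^{\mu_1}u$ and $|x|^{\mu_2}u$ have positive limits at the origin and at infinity. These theorems give no rate of convergence.

Our first result removes the restrictions on the signs of $\mu$ and $u$, and provides a rate.

\begin{theorem}\label{thm:first}
Let $\mu\in(-\infty,\CH)$. There is $\nu=\nu(N,s,p,\mu)>0$ with the following property. Every weak solution $u$ of \eqref{eq} is continuous in $\RN\setminus\{0\}$, and there are $A_1,A_2\in\R$ such that
\[
|x|^{\mu_1}u(x)=A_1+O(|x|^{\nu})\quad\text{as }x\to0,\qquad
|x|^{\mu_2}u(x)=A_2+O(|x|^{-\nu})\quad\text{as }|x|\to\infty .
\]
If $u\ge0$ and $u\not\equiv0$, then $A_1,A_2>0$ and \eqref{twosided} holds.
\end{theorem}

We next ask for the true size of the error, in the setting $0<\mu<\CH$, $u>0$ of \cite{LSW1,LSW2}. The index $i=1$ refers to the origin, where we put $\varrho=|x|$. The index $i=2$ refers to infinity, where we put $\varrho=1/|x|$. Let
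\[
\kappa_i=(\ps-p)|\mu_i-r_H|,\qquad b_i=\tfrac p2|\mu_i-r_H|,\qquad \lambda_1=ps,\qquad\lambda_2=N-(p-1)\mu_2,
\]
and define the \emph{indicial function}
\begin{equation}\label{m}
m_i(z)=2(p-1)\int_0^\infty\Big(2\sinh\frac{|\mu_i|h}{2}\Big)^{p-2}\big(\cosh b_ih-\cosh(b_i+z)h\big)G(h)\,dh
\end{equation}
for $0\le\re z<\lambda_i$. It is the symbol of the Hardy operator linearized at $|x|^{-\mu_i}$, and it is negative on $(0,\lambda_i)$.

We call the case $i=2$, $p<2$ \emph{exceptional}. In that case we put $\bar\lambda_2=\lambda_2+\min\{\mu_2,2\}$, and $m_2$ extends meromorphically to $\re z<\bar\lambda_2$. In all other cases we put $\bar\lambda_i=\lambda_i$. Let
\[
Z_i=\{z:\ 0<\re z<\bar\lambda_i,\ m_i(z)=0\}\cup\big(\{\kappa_i\}\setminus\{\lambda_i\}\big),\qquad \nu_i=\min_{z\in Z_i}\re z .
\]
We show in Section \ref{sec:indicial} that this minimum is attained, at finitely many points, and that $\nu_i<\bar\lambda_i$.

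\begin{theorem}\label{thm:second}
Let $\mu\in(0,\CH)$, let $u$ be a positive weak solution of \eqref{eq}, and let $i\in\{1,2\}$. There are $\eta>0$ and polynomials $P_z$ such that, as $\varrho\to0$,
\[
|x|^{\mu_i}u(x)=A_i+\sum_{z\in Z_i,\ \re z=\nu_i}P_z(\log\varrho)\,\varrho^{z}+O(\varrho^{\nu_i+\eta}).
\]
For $z\ne\kappa_i$, the degree of $P_z$ is less than the order of $z$ as a zero of $m_i$. If $\kappa_i=\nu_i$, then
\[
P_{\kappa_i}=\frac{A_i^{\ps-p+1}}{m_i(\kappa_i)}\ \text{ if }m_i(\kappa_i)\ne0,\qquad
P_{\kappa_i}(\ell)=\frac{A_i^{\ps-p+1}}{m_i'(\kappa_i)}\,\ell+\mathrm{const}\ \text{ if }\kappa_i\text{ is a simple zero}.
\]
\end{theorem}

In a wide range of parameters the zeros can be located, and the expansion becomes explicit.

\begin{theorem}\label{thm:explicit}
Let $\mu\in(0,\CH)$ and let $u$ be a positive weak solution of \eqref{eq}. Below, $\eta$ is some positive number.
\begin{enumerate}
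\item Assume that $i=1$ and $1<p\le3$, or that $i=2$ and $2\le p\le3$, or that $i$ and $p$ are arbitrary and $\mu$ is close enough to $\CH$, depending on $N,s,p$. Then $m_i(\kappa_i)<0$ and
\begin{equation}\label{twoterm}
|x|^{\mu_i}u(x)=A_i+\frac{A_i^{\ps-p+1}}{m_i(\kappa_i)}\,\varrho^{\kappa_i}+O(\varrho^{\kappa_i+\eta}).
\end{equation}
\item Assume that $1<p<2$. Then $m_2$ has exactly one zero $z_\ast$ with $0<\re z_\ast<\bar\lambda_2$. It is real, simple and larger than $\lambda_2$. If $\kappa_2<z_\ast$ and $\kappa_2\ne\lambda_2$, then \eqref{twoterm} holds for $i=2$, and $m_2(\kappa_2)$ has the sign of $\kappa_2-\lambda_2$. If $\kappa_2=z_\ast$, then
\[
|x|^{\mu_2}u(x)=A_2+\frac{A_2^{\ps-p+1}}{m_2'(z_\ast)}\,\varrho^{z_\ast}\log\varrho+O(\varrho^{z_\ast}).
\]
In the remaining cases, $|x|^{\mu_2}u(x)=A_2+D\varrho^{z_\ast}+O(\varrho^{z_\ast+\eta})$ for some $D\in\R$.
\end{enumerate}
\end{theorem}

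The second coefficient in \eqref{twoterm} is not zero, so the rate $\varrho^{\kappa_i}$ is optimal. For larger $p$ the indicial function behaves differently.

\begin{proposition}\label{prop:complex}
Let $N\ge2$ and $p>5$. For every sufficiently small $s$ there is $\mu\in(0,\CH)$ such that $m_1$ has a non-real zero with $0<\re z<\kappa_1$.
\end{proposition}

\begin{remark}
(a) We do not prove that $D\neq0$, nor that the polynomials attached to non-real zeros are nonzero. In those cases our results bound the error from above but are not shown to be optimal. In particular, we do not decide whether \eqref{twoterm} can fail for $p>3$.

(b) Theorems \ref{thm:second} and \ref{thm:explicit} remain true at infinity for $\mu=0$ and $p\ne2$, once the center of symmetry of $u$ is placed at the origin. Indeed, their proofs use $\mu>0$ only through radial symmetry, the bound $\inf_{B_1}u>0$, and the inequality $\kappa_2<\lambda_2$ for $p\ge2$. Thus for $2<p\le3$ the relative error in the decay law of \cite{BMS} has exact order $|x|^{-ps/(p-1)}$.
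\end{remark}

The proofs have to deal with three difficulties.
\begin{enumerate}
\item \emph{No sign and no symmetry.} In Theorem \ref{thm:first} the limit may vanish, and the operator then has no nondegenerate linearization.
\item \emph{No gradient estimate.} In the full range of $s$ and $p$ we only have H\"older continuity of $u$. The linearized operator has order $2-p(1-s)$, which need not be positive (compare \cite{GJS}).
\item \emph{The tail.} For $p<2$, the distant part of $u$ produces at infinity an error of relative size $\varrho^{\lambda_2}$, which can exceed the term we are looking for.
\end{enumerate}

Here is an outline. We bound $|x|^{\mu_i}u$ with the comparison principle and the two-power barriers of \cite{LSW1}. We then make its oscillation decay by a barrier argument in the spirit of Silvestre \cite{Si}; a separate lemma treats the zero limit. For the second term we linearize at contact points, as in Savin's theory of flat solutions \cite{Sa}. Doubling of variables and sup-convolution (see \cite{CS}) turn the resulting inequalities into a linear equation with a power-saving error. We take $u^{p-1}$ as the unknown, because the leading part of the tail is linear in it. The Laplace transform then gives the expansion. Indicial roots play the same role for singular Yamabe metrics in \cite{KMPS} and, for the fractional Laplacian, in \cite{ACD}.

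Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:local} the local estimates. Bounds and decay of oscillation are proved in Section \ref{sec:osc}. Section \ref{sec:indicial} studies $m_i$, and Section \ref{sec:linear} derives the linear equation. The main results are proved in Section \ref{sec:proofs}.

\medskip
\noindent\textbf{Notation.} We write $a_\pm=\max\{\pm a,0\}$, $\sigma=p(1-s)$, $n_0=N+4$ and $\Tail(f)^{p-1}=\int_{|y|>2}|f|^{p-1}|y|^{-N-ps}dy$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space $\D$ and some known results}
Let $\D=\{f\in L^{\ps}(\RN):[f]_{s,p}<\infty\}$ and
\[
\langle\fl f,\vp\rangle=\int_{\RN}\int_{\RN}\frac{J_p(f(x)-f(y))(\vp(x)-\vp(y))}{|x-y|^{N+ps}}\,dx\,dy .
\]
Weak solutions of \eqref{eq} are tested against all $\vp\in\D$. Let $\Omega$ be a punctured ball or the exterior of a ball, centered at $0$, and let $|V|\le C|x|^{-ps}$. Weak sub- and supersolutions of $\fl f=VJ_p(f)$ in $\Omega$ are tested against $0\le\vp\in C_c^\infty(\Omega)$. By \cite[Lemma 2.6]{LSW1} they may then be tested against any $0\le\vp\in\D$ that vanishes outside a strictly smaller set of the same type.

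By \cite[Lemma 2.1]{LSW1}, $\D$ is stable under multiplication by smooth cutoffs with compactly supported gradient. It contains every $f\in C^1(\RN\setminus\{0\})$ with $|f|+|x||\nabla f|\le C\min\{|x|^{-a},|x|^{-a'}\}$ for some $a<r_H<a'$. We use three further results.
\begin{enumerate}[label=(K\arabic*)]
\item \cite[Corollary 5.5]{IMS} If $f\in\D$ is bounded in $B_2$ and $|\fl f|\le M^{p-1}$ weakly in $B_2$, then $\|f\|_{C^{\alpha_0}(B_1)}\le C(\sup_{B_2}|f|+\Tail(f)+M)$. Here $\alpha_0>0$ and $C$ depend only on $N,s,p$.
\item \cite[Theorem 1.2]{DQ} Let $f\in\D$, $f\ge0$, $f\not\equiv0$. If $f$ is continuous on a closed ball and $\fl f\ge-Cf^{p-1}$ weakly in its interior, then $f>0$ in the interior.
\item \cite[Theorem 1.1]{LSW2} For $\mu\in[0,\CH)$, every positive weak solution of \eqref{eq} is radial about some point, and this point is the origin if $\mu>0$.
\end{enumerate}
Result (K3) is not used for Theorem \ref{thm:first}. We also need the elementary inequalities
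\begin{gather}
c(|a|+|d|)^{p-2}|d|\le|J_p(a+d)-J_p(a)|\le C(|a|+|d|)^{p-2}|d|,\label{J1}\\
\big|J_p(a+d)-J_p(a)-(p-1)|a|^{p-2}d\big|\le C|a|^{p-3}d^2+C\mathbf 1_{\{p>3\}}|d|^{p-1}\qquad(a\neq0).\label{J2}
\end{gather}

\subsection{Cylindrical coordinates and the index function}
Fix $i\in\{1,2\}$, put $\iota=(-1)^i$, and write $x=e^{\iota t}\theta$ and $X=(t,\theta)\in\R\times\Sp$. Then $\varrho=e^{-t}$, and the chosen end is $t\to+\infty$. We drop the index from $A_i,\kappa_i,b_i,m_i,\bar\lambda_i,Z_i$ and set
\[
\beta=\iota r_H,\qquad\gamma=\iota\mu_i,\qquad\text{so that}\qquad \kappa=(\ps-p)(\gamma-\beta)>0,\quad b=\tfrac p2(\gamma-\beta)>0 .
\]
If $y$ has coordinates $X'=(t+h,\theta')$, then $2|x|^{ps}|x-y|^{-N-ps}dy=\mathbf K(X,X')\,dX'$, where
\[
\mathbf K(X,X')=2e^{p\beta h/2}(2\cosh h-2\theta\cdot\theta')^{-\frac{N+ps}2},\qquad K(h):=\int_{\Sp}\mathbf K\,d\theta'=e^{p\beta h/2}G(h).
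\]
For $|h|\ge1$, $\mathbf K$ is comparable to $K$. For $|h|\le1$ we have $G\le C|h|^{-1-ps}$ \cite[Proposition 2.2]{LSW1} and $|G'|\le CG/|h|$. For $0<\xi<1$, the mean of $|e-\xi\theta|^{-N-ps}$ over $\Sp$ is the classical series ${}_2F_1(\frac{N+ps}2,1+\frac{ps}2;\frac N2;\xi^2)$. Hence
\begin{equation}\label{G}
G(h)=\sum_{j\ge0}g_je^{-(\frac{N+ps}2+2j)|h|},\qquad g_j>0,\quad g_0=2|\Sp| .
\end{equation}

From now on, principal values are taken by removing $\{|h|<\ve\}$. Since $J_p(h)G(h)$ is odd,
\begin{equation}\label{pv}
\Big|\pv\int_{|h|<\delta}J_p(h)\Theta(h)K(h)\,dh\Big|\le C\delta^{\sigma}\|\Theta\|_{C^1(-\delta,\delta)}\qquad(0<\delta\le1).
\end{equation}
Suppose that near a given $t$ the function $f\in\D$ is a $C^2$ function of $t$ alone, with $f'\neq0$. Then \eqref{pv}, with $\Theta=J_p((f(t)-f(t+h))/h)$, shows that the principal value defining $\fl f$ converges locally uniformly. The truncation is symmetric in $x$ and $y$, so this continuous function also represents $\fl f$ in the weak sense.

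\begin{lemma}\label{lem:index}
The function $\Lambda$ is continuous, strictly increasing up to $r_H$ and strictly decreasing afterwards. It tends to $-\infty$ at both ends of $(-\frac{ps}{p-1},\frac N{p-1})$. Moreover, $\Lambda(0)=\Lambda(\frac{N-ps}{p-1})=0$ and $\Lambda(r_H)=\CH$.
\end{lemma}

\begin{proof}
For $r>0$ see also \cite{AB,LSW1}. Pairing $h$ with $-h$ in \eqref{Lambda} gives
\[
\Lambda(r)=2\int_0^\infty J_p\Big(2\sinh\frac{rh}2\Big)\sinh\frac{(pr_H-(p-1)r)h}{2}\,G(h)\,dh .
\]
This and \eqref{G} give the continuity, the two zeros and the two limits. For $r\ne0$, the $r$-derivative of the integrand is $(p-1)h|2\sinh\frac{rh}2|^{p-2}\sinh\frac{p(r_H-r)h}2\,G(h)$, which has the sign of $r_H-r$. The value at $r_H$ is the formula for $\CH$ in \cite[Theorem 1.1]{FS}.
\end{proof}

\subsection{A comparison principle}
The next lemma and its proof are those of \cite[Lemma 2.8]{LSW1}. We repeat the argument because our potentials may be negative.

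\begin{lemma}\label{lem:comp}
Let $\Omega=\{t>T\}$ and $|V|\le C|x|^{-ps}$. Let $f_1,f_2\in\D$ be nonnegative and continuous in $\RN\setminus\{0\}$, with $f_2>0$ in $\Omega$. Assume that $f_1$ is a subsolution and $f_2$ a supersolution of $\fl f=VJ_p(f)$ in $\Omega$. If $f_1\le f_2$ for $t\le T+1$, and $f_1<f_2$ somewhere, then $f_1\le f_2$ everywhere.
\end{lemma}

\begin{proof}
Let $(f,g)$ be either $(f_2,\max\{f_1,f_2\})$ or $(f_1,\min\{f_1,f_2\})$, and let $f_\tau=((1-\tau)f^p+\tau g^p)^{1/p}$. The triangle inequality in $\ell^p$ gives $[f_\tau]_{s,p}^p\le(1-\tau)[f]_{s,p}^p+\tau[g]_{s,p}^p$. Testing with $|f_\tau-f|$, we obtain in both cases
\[
\tau\big([g]_{s,p}^p-[f]_{s,p}^p\big)\ge p\langle\fl f,f_\tau-f\rangle\ge p\int_\Omega Vf^{p-1}(f_\tau-f).
\]
We have $f>0$ where $f\ne g$, and $f^{p-1}|f_\tau-f|\le C\tau|g^p-f^p|$ for $\tau\le\frac12$. Dividing by $\tau$ and letting $\tau\to0$ yields $[g]_{s,p}^p-[f]_{s,p}^p\ge\int_\Omega V(g^p-f^p)$. Adding the two cases,
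\[
[\max\{f_1,f_2\}]_{s,p}^p+[\min\{f_1,f_2\}]_{s,p}^p\ge[f_1]_{s,p}^p+[f_2]_{s,p}^p .
\]
By the strict convexity of $|\cdot|^p$, the integrands satisfy the opposite inequality, strictly so when $f_1-f_2$ has opposite signs at $x$ and $y$. Hence $f_1-f_2$ does not change sign.
\end{proof}

\subsection{Linearization at a power}
Except in Lemma \ref{lem:reg}, we assume from now on that $\gamma\ne0$. This only excludes the origin when $\mu=0$. For a weak solution $u$ we put
\[
v=e^{\gamma t}u=|x|^{\mu_i}u .
\]
Since $\Lambda(\mu_i)=\mu$, equation \eqref{eq} formally reads $\cN[v]=e^{-\kappa t}|v|^{\ps-2}v$, where
\[
\cN[v](X)=\pv\int\Big[J_p\big(v(X)-e^{-\gamma h}v(X')\big)-J_p\big(v(X)-e^{-\gamma h}v(X)\big)\Big]\mathbf K\,dX' .
\]
The integrand decreases when $v(X')$ increases. The linearization of $\cN$ at $1$ is
\[
\cL\psi(X)=\pv\int(\psi(X)-\psi(X'))\,\mathbf k\,dX',\qquad\mathbf k=(p-1)|1-e^{-\gamma h}|^{p-2}e^{-\gamma h}\mathbf K .
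\]
Its radial kernel is
\[
k(h)=\int_{\Sp}\mathbf k\,d\theta'=H(h)e^{-bh},\qquad H(h)=(p-1)\Big|2\sinh\frac{\gamma h}2\Big|^{p-2}G(h).
\]
Therefore
\begin{equation}\label{symbol}
\cL e^{-zt}=m(z)e^{-zt},\qquad m(z)=\pv\int_\R(1-e^{-zh})k(h)\,dh,\qquad\cL t=d_0>0,
\end{equation}
where $m$ is given by \eqref{m} and $d_0=2\int_0^\infty hH\sinh bh\,dh$. Put
\[
\lambda=\tfrac{N+ps+p\beta}2-(p-1)\gamma_+,\qquad\lambda'=\tfrac{N+ps-p\beta}2-(p-1)\gamma_-,\qquad\varpi(h)=\min\{e^{\lambda h},e^{-\lambda'h}\}.
\]
Both exponents are positive by Lemma \ref{lem:index}, and $\lambda=\lambda_i$ when $\mu\ge0$. For $|h|\ge\delta$, $\delta\in(0,1]$, and $d\in\R$, the bounds on $G$ and \eqref{J2} give
\begin{gather}
(1+e^{-\gamma h})^{p-1}K(h)+k(h)+|k'(h)|\le C\delta^{-n_0}\varpi(h),\label{kbound}\\
\Big|\big[J_p(1-e^{-\gamma h}(1+d))-J_p(1-e^{-\gamma h})\big]K(h)+k(h)d\Big|\le C\delta^{-n_0}\varpi(h)(d^2+|d|^{p+1}).\label{far}
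\end{gather}
We fix $\alpha>0$ such that $(p+1)\alpha<\min\{\lambda,\lambda',\kappa,|\gamma|\}$.

\begin{lemma}\label{lem:lin}
There are $P_0,C>0$, depending only on $N,s,p,\mu$, such that the following holds. Let $\psi(X)=M\ne0$. Suppose that on $\{|h|<1\}$ the function $\psi$ depends only on $h$, and that $\|\psi-M\|_{C^2(-1,1)}\le P|M|$ with $P\le P_0$.
\begin{enumerate}
\item For $\delta\le1$, the part of $\cN[\psi](X)$ coming from $\{|h|<\delta\}$ has modulus at most $C|M|^{p-1}P\delta^\sigma$.
\item If moreover $|\psi(X')-M|\le P|M|e^{\alpha|h|}$ for $|h|\ge1$, then
\[
\big|\cN[\psi](X)-|M|^{p-2}\cL\psi(X)\big|\le C|M|^{p-1}P^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity let $M=1$. For $|h|<1$ put $q(h)=(\psi-1)/(e^{\gamma h}-1)$, so that $\|q\|_{C^1}\le CP$. There the integrands of $\cN[\psi]$ and $\cL\psi$ are
\[
J_p(1-e^{-\gamma h})\big((1-q)^{p-1}-1\big)K\qquad\text{and}\qquad-(p-1)J_p(1-e^{-\gamma h})\,q\,K .
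\]
Thus \eqref{pv} gives (i), and also the part of (ii) coming from $\{|h|<1\}$. The rest of (ii) follows from \eqref{far} and the choice of $\alpha$.
\end{proof}

Let $\phi(t)$ be smooth and bounded on $\R$, and equal to $1\pm e^{-\alpha t}$ for large $t$. Then \eqref{symbol}, \eqref{kbound} and Lemma \ref{lem:lin} with $P=Ce^{-\alpha t}$ give, as $t\to\infty$,
\begin{equation}\label{barrier}
\cL\phi=\pm m(\alpha)e^{-\alpha t}+O(e^{-\lambda t}),\qquad\cN[\phi]=\pm m(\alpha)e^{-\alpha t}+O(e^{-2\alpha t}),\qquad m(\alpha)<0 .
\end{equation}

\section{Local estimates away from the origin}\label{sec:local}

In this section and the next, $\mu<\CH$ and $u$ is any weak solution of \eqref{eq}.

\begin{lemma}\label{lem:reg}
The function $u$ is continuous in $\RN\setminus\{0\}$, and $|x|^{r_H}u(x)\to0$ as $x\to0$ and as $|x|\to\infty$. If $\mu=0$, then $u\in C^{\alpha_0}_{\mathrm{loc}}(\RN)$.
\end{lemma}

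\begin{proof}
We adapt \cite[Proposition 3.2]{LSW1}. Let $w(y)=R^{r_H}u(x_0+Ry)$, where $|x_0|\ge3R$ unless $\mu=0$. Then $|\fl w|\le|\mu||w|^{p-1}+|w|^{\ps-1}$ weakly in $B_2$. Put $\Theta=\|w\|_{L^{\ps}(B_2)}+\Tail(w)$, and suppose that $\Theta\le M\le1$. Let
\[
f_j=(w-(1-2^{-j-1})M)_+,\qquad B^j=B_{1+2^{-j}},\qquad y_j=M^{-\ps}\int_{B^j}f_j^{\ps}.
\]
Test with $f_{j+1}\chi_j^p$, where $\chi_j$ is a cutoff between $B^{j+1}$ and $B^j$. The Caccioppoli inequality \cite[Theorem 1.4]{DKP}, with the right-hand side of the equation retained, and the Sobolev inequality give
\[
M^py_{j+1}^{p/\ps}\le C^{j+1}\int_{B^j}\Big(f_{j+1}^p+\big(M^{p-1}+|w|^{p-1}+|w|^{\ps-1}\big)f_{j+1}\Big).
\]
Where $f_{j+1}>0$ we have $M\le2^{j+2}f_j$ and $0<w\le2^{j+3}f_j$. As $M\le1$, this gives $y_{j+1}^{p/\ps}\le C^{j+1}y_j$. Hence $y_j\to0$ if $y_0\le(\Theta/M)^{\ps}$ is small. The same applies to $-w$, so $\sup_{B_1}|w|\le C\Theta$ whenever $\Theta$ is small.

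Now let $R\to0$ with $x_0$ fixed, or let $R=|x_0|/3$ with $|x_0|\to0$ or $|x_0|\to\infty$. In each case $\|w\|_{L^{\ps}(B_2)}\to0$. Also $w$ is bounded in $L^{\ps}(\RN)$ and tends to $0$ in measure on bounded sets. So $|w|^{p-1}\rightharpoonup0$ in $L^{\ps/(p-1)}$, and $\Theta\to0$. This proves local boundedness and the two limits. Continuity follows from (K1).
\end{proof}

The following lemma is a form of the fact that weak solutions are viscosity solutions; compare \cite{KKL} and \cite[Section 4.2]{LSW2}.

\begin{lemma}\label{lem:contact}
Let $\delta\in(0,1]$ and $\phi\in C^2[t_0-2\delta,t_0+2\delta]$. Assume that $v(t,\theta)\le\phi(t)$ on this interval, that $\max_\theta v(t_0,\theta)=\phi(t_0)=M$, and that $\phi'(t_0)\ne\gamma M$. Let $\tilde v=\phi$ for $|t-t_0|<\delta$ and $\tilde v=v$ elsewhere. Then
\[
\cN[\tilde v](X_0)\le e^{-\kappa t_0}|M|^{\ps-2}M\qquad\text{for some }X_0=(t_0,\theta_0).
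\]
The reverse inequality holds for contact from below.
\end{lemma}

\begin{proof}
For small $\eta>0$ let $\psi=e^{-\gamma t}(\phi+\eta(t-t_0)^2)$ and $\vp=(u-\psi+\ve)_+\mathbf 1_{\{|t-t_0|\le2\delta\}}$. For small $\ve>0$, the function $\vp$ is a nonzero test function supported in $\{|t-t_0|\le C\sqrt{\ve/\eta}\}$, where $\psi'\ne0$. For pairs with $|h|<\delta$, the monotonicity of $J_p$ gives
\[
J_p(u(X)-u(X'))(\vp(X)-\vp(X'))\ge J_p(\psi(X)-\psi(X'))(\vp(X)-\vp(X')).
\]
The equation therefore yields $\int\vp F|x|^{-ps}dx\le0$, where
\[
F=\pv\int_{|h|<\delta}J_p(\psi(t)-\psi(t+h))K\,dh+\int_{|h|>\delta}J_p(u(X)-u(X'))\mathbf K\,dX'-\mu J_p(u)-|x|^{ps}|u|^{\ps-2}u .
\]
So $F\le0$ at some point of the support of $\vp$. By \eqref{pv}, $F$ is continuous in $(X,\eta)$. Letting $\ve\to0$ and then $\eta\to0$ along subsequences, we reach a point $X_0$ with $v(X_0)=M$ at which the claim holds. For contact from below, consider $-u$.
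\end{proof}

\section{Bounds and decay of oscillation}\label{sec:osc}

\subsection{Upper and lower bounds}
Let $V=\mu|x|^{-ps}+|u|^{\ps-p}$. By Lemma \ref{lem:reg}, the function $|x|^{ps}V=\mu+|e^{\beta t}u|^{\ps-p}$ is bounded and tends to $\mu$ as $t\to\infty$.

\begin{proposition}\label{prop:upper}
The function $v$ is bounded on $\R\times\Sp$. Moreover, if $T$ is large and $|v|\le M\max\{1,e^{\alpha(T-t)}\}$ everywhere, then
\begin{equation}\label{holder}
\|v\|_{C^{\alpha_0}(\{t\ge T\})}\le C(N,s,p,\mu)M .
\end{equation}
\end{proposition}

\begin{proof}
First, $u_+$ is a subsolution of $\fl f=VJ_p(f)$. To see this, test \eqref{eq} with $\vp\min\{u_+/\ve,1\}$, where $0\le\vp\in C_c^\infty(\RN\setminus\{0\})$. The integrand is bounded below by $-|u(x)-u(y)|^{p-1}|\vp(x)-\vp(y)|$ times the kernel. Its limit as $\ve\to0$ is at least the integrand of $\langle\fl u_+,\vp\rangle$, so Fatou's lemma applies.

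Let $\psi(t)>0$ be smooth, with $\psi\ge ce^{-\beta t}$ for $t\le0$, and $\psi+|\psi'|\le Ce^{-at}$ for $t\ge0$ and some $a>\beta$. Suppose that $\psi'\neq0$ and $\fl\psi\ge V\psi^{p-1}$ pointwise for $t>T$. We claim that $|u|\le C\psi$.

After multiplying $\psi$ by a constant, we have $\psi>u_+$ for $t\le T+1$. Let $\chi(t)$ be a cutoff equal to $0$ for $t\le T-2$ and to $1$ for $t\ge T-1$. Then $f_2=\chi\psi+(1-\chi)u_+$ belongs to $\D$. Since $f_2\le\psi$, with equality for $t\ge T-1$, it is a supersolution in $\{t>T\}$. Lemma \ref{lem:comp} gives $u_+\le\psi$, and the same argument applies to $-u$. This proves the claim.

Apply the claim with $\psi=e^{-at}$, where $a\in(\beta,\gamma)\setminus\{0\}$ and $(\ps-p)(a-\beta)>\alpha$. This is allowed because $\Lambda(\iota a)>\mu$. It follows that $|x|^{ps}V=\mu+o(e^{-\alpha t})$. By \eqref{barrier}, the claim now applies to $\psi=e^{-\gamma t}\phi$, where $\frac12\le\phi\le1$ and $\phi=1-e^{-\alpha t}$ for large $t$. Hence $v$ is bounded.

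For \eqref{holder}, fix $t\ge T$ and apply (K1) to $y\mapsto e^{\gamma t}u(e^{\iota t}y)$ on small balls centered on $\Sp$. Its supremum there is at most $CM$, and so is its tail, by \eqref{kbound}. For large $T$ the right-hand side of its equation is at most $CM^{p-1}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $f\in\D$ be continuous in $\RN\setminus\{0\}$, with $f\ge0$ and $f\not\equiv0$. If $\fl f\ge\mu|x|^{-ps}f^{p-1}$ weakly in $\{t>T\}$, then $\liminf_{t\to\infty}e^{\gamma t}f>0$.
\end{lemma}

\begin{proof}
By (K2), $f>0$ for $t>T$. Let $\phi\ge0$ be smooth, equal to $0$ for $t\le T+1$ and to $1+e^{-\alpha t}$ for large $t$. Then $\psi=e^{-\gamma t}\phi\in\D$, and by \eqref{barrier} it is a subsolution in $\{t>T'\}$ for some $T'>T$. For small $\ve$ we have $\ve\psi\le f$ in $\{t\le T'+1\}$. Lemma \ref{lem:comp} gives $\ve\psi\le f$ everywhere.
\end{proof}

\subsection{Decay of oscillation}

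\begin{lemma}\label{lem:osc}
For each $\vartheta>0$ there is $\eta=\eta(N,s,p,\mu,\vartheta)\in(0,1)$ with the following property. Let $0<\omega\le|M|$ and $T\in\R$, and assume that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $v\le M$ for $t\ge T$, and $v\le M+\eta^2\omega e^{\alpha(T-t)}$ for $t\le T$;
\item $v\le M-\omega$ on a set $E\subset[T,T+1]\times\Sp$ of measure at least $\vartheta$;
\item $e^{-\kappa T}\|v\|_\infty^{\ps-p}\le\eta^2\omega/|M|$.
\end{enumerate}
Then $v\le M-\eta\omega$ for $t\ge T+3$.
\end{lemma}

\begin{proof}
We measure $t$ from $T$. Fix a smooth $\psi$ with $-2\le\psi\le0$, $\psi=0$ for $t\le2$, and $\psi=-1-e^{-\alpha t}$ for $t\ge3$. By \eqref{barrier} and the positivity of $\mathbf k$, there are $B\ge1$ and $c_0>0$, depending only on $N,s,p,\mu,\vartheta$, such that
\begin{equation}\label{gain}
\cL\psi(t)+B\int_E\mathbf k(X,X')\,dX'\ge c_0e^{-\alpha t}\qquad\text{for }t\ge2 .
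\end{equation}
Let $\eta\le\frac1{4B}$. It suffices to show that $v\le M+\eta\omega\psi$ for $t\ge0$.

Suppose not. For small $\ve\in(0,\min\{\alpha,1\}\eta^2\omega)$, the function $v-\eta\omega\psi-\ve t$ attains its maximum $M'>M$ over $\{t\ge0\}$ at a level $t_0>2$. Then $\phi=M'+\eta\omega\psi+\ve t$ touches $v$ from above at this level. We have $M-2\eta\omega\le\phi(t_0)\le M$, so $\frac12|M|\le|\phi(t_0)|\le\frac32|M|$. By (a) and (b),
\[
v\le\bar v:=\phi-B\eta\omega\mathbf 1_E+2\eta^2\omega e^{-\alpha t}\mathbf 1_{\{t<0\}}\qquad\text{everywhere}.
\]
At the level $t_0$, the function $\bar v$ satisfies the assumptions of Lemma \ref{lem:lin}(ii) with
\[
P=CB(\eta\omega e^{-\alpha t_0}+\ve)/|M|\le CB\eta ,
\]
provided that $\eta$ is small. Lemma \ref{lem:contact} with $\delta=1$, the monotonicity of $\cN$, and (c) give a point $X_0$ at which
\[
\cL\bar v(X_0)\le C|M|P^2+C\eta^2\omega e^{-\kappa t_0}\le CB^2\eta\,(\eta\omega e^{-\alpha t_0}+\ve).
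\]
On the other hand, \eqref{gain}, \eqref{symbol} and \eqref{kbound} give
\[
\cL\bar v(X_0)\ge(c_0-C\eta)\eta\omega e^{-\alpha t_0}+d_0\ve .
\]
For small $\eta$ the two inequalities are incompatible.
\end{proof}

The next lemma is needed when $v$ tends to zero.

\begin{lemma}\label{lem:persist}
There is $L=L(N,s,p,\mu)\ge3$ such that the following holds for all large $T$ and all $M>0$. If $|v|\le M\max\{1,e^{\alpha(T-t)}\}$ everywhere, and $v\ge M/2$ for $T-L\le t\le T$, then $\liminf_{t\to\infty}v>0$.
\end{lemma}

\begin{proof}
We measure $t$ from $T$ and divide $u$ by $Me^{-\gamma T}$; it still solves $\fl u=VJ_p(u)$. Let $\tilde u=\chi u$, where $\chi(t)$ is a cutoff equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. In $\{t>0\}$ we have, weakly,
\[
|x|^{ps}\big(\fl\tilde u-\fl u\big)(X)=\int_{\{t'<-1\}}\big[J_p(u(X)-\tilde u(X'))-J_p(u(X)-u(X'))\big]\mathbf K\,dX' ,
\]
where $t'=t+h$. Here $\mathbf K$ is comparable to $e^{\ell(t'-t)}$, with $\ell=\lambda+(p-1)\gamma_+$. Put $a=|u(X)|\le e^{-\gamma t}$.

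The integrand is nonnegative for $t'\ge-L$. By \eqref{J1}, the slab $\{-3<t'<-2\}$ contributes at least $c(a+1)^{p-2}e^{-\ell t}$. For $t'<-L$ we have $|u(X')|\le d:=e^{(\gamma+\alpha)|t'|}$, so the bracket is at least $-C(a+d)^{p-2}d$. If $\gamma>0$, then $a\le1\le d$ and $(a+d)^{p-2}d\le C(a+1)^{p-2}d^{p-1}$. If $\gamma<0$, then $d\le1$ and $(a+d)^{p-2}d\le(a+1)^{p-2}$. In both cases the region $\{t'<-L\}$ contributes at least
\[
-C(a+1)^{p-2}e^{-\ell t}e^{-(\lambda-(p-1)\alpha)L}.
\]
Thus, for large $L$, we have $\fl\tilde u\ge VJ_p(\tilde u)$ weakly in $\{t>0\}$.

The function $\tilde u_-$ vanishes in a neighborhood of $\{t\le0\}$. Using it as a test function gives $[\tilde u_-]_{s,p}^p\le\int V\tilde u_-^p$. Since $T$ is large, $\sup_{t>0}|x|^{ps}V<\CH$, and \eqref{hardy} forces $\tilde u_-=0$. Lemma \ref{lem:lower} now applies to $\tilde u$.
\end{proof}

\section{The indicial function}\label{sec:indicial}

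In this section and the next, $0<\mu<\CH$. We have $\kappa_1=ps(1-\mu_1/r_H)<\lambda_1$. Since $\mu_2<\frac{N-ps}{p-1}$, we also have $\kappa_2<\frac{ps}{p-1}$ and $\lambda_2>ps$. Thus $\kappa<\lambda$ outside the exceptional case. In the exceptional case, \eqref{G} gives
\begin{equation}\label{kexp}
k(h)=k_0e^{\lambda h}+O(e^{\bar\lambda h}),\qquad k'(h)=k_0\lambda e^{\lambda h}+O(e^{\bar\lambda h})\qquad\text{as }h\to-\infty,
\end{equation}
with $k_0>0$.

\begin{lemma}\label{lem:mbasic}
The function $m$ is meromorphic in $-\lambda'<\re z<\bar\lambda$. In the exceptional case it has a single pole, which is simple and lies at $\lambda$; otherwise it has none. Moreover, $\liminf_{|\im z|\to\infty}\re m(z)>0$, uniformly for $\re z$ in compact subsets of $[0,\bar\lambda)$.
\end{lemma}

\begin{proof}
Write
\[
m(z)=\pv\int_{|h|<\delta}(1-e^{-zh})k\,dh+\int_{|h|>\delta}k\,dh-\int_{|h|>\delta}e^{-zh}k\,dh .
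\]
The first term is entire. Its real part is at least its value at $\re z$, hence at least $-C\delta^\sigma$. The second term is at least $\int_{|h|>1}k$. The last integral is holomorphic in the strip; in the exceptional case this holds after subtracting $k_0e^{z-\lambda}/(\lambda-z)$, by \eqref{kexp}. It tends to $0$ as $|\im z|\to\infty$ by the Riemann--Lebesgue lemma. Fixing $\delta$ small finishes the proof.
\end{proof}

\begin{lemma}\label{lem:zeros}
\begin{enumerate}
\item If $p\le3$, then $m$ has no zero with $0<\re z<\lambda$.
\item In the exceptional case, $m$ has exactly one zero $z_\ast$ with $0<\re z_\ast<\bar\lambda$. It is real and simple, $z_\ast>\lambda$, and $m>0$ on $(\lambda,z_\ast)$.
\item For every $p$, if $\mu$ is close enough to $\CH$, then $\kappa<\lambda$ and $m$ has no zero with $0<\re z\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=b+z$ and $a_0=\frac{N+ps}2-\frac{(p-2)|\gamma|}2$. Then $a_0-b\ge\lambda$, with equality at infinity. For $h>0$,
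\[
H(h)=(p-1)e^{-a_0h}(1-e^{-|\gamma|h})^{p-2}\sum_{j\ge0}g_je^{-2jh}.
\]
For $a>\max\{b,|\re\zeta|\}$,
\begin{equation}\label{block}
\int_0^\infty e^{-ah}(\cosh bh-\cosh\zeta h)\,dh=(b^2-\zeta^2)\frac{a}{(a^2-b^2)(a^2-\zeta^2)} .
\end{equation}

\emph{The case $p\le2$.} The binomial series shows that $H=\sum_{n\ge0}c_ne^{-a_nh}$, with $c_n>0$ and $a_0<a_1<\cdots$. Also $\sum c_na_n^{-3}=\frac12\int_0^\infty h^2H<\infty$. By \eqref{block},
\[
m(z)=2(b^2-\zeta^2)\,\Sigma(\zeta^2),\qquad\Sigma(w)=\sum_n\frac{c_na_n}{(a_n^2-b^2)(a_n^2-w)} .
\]
We argue as for meromorphic L\'evy processes \cite{KKP}. Since $\im\Sigma(w)$ has the sign of $\im w$, all zeros of $m$ with $\re z>0$ are real. The function $\Sigma$ is positive on $(0,a_0^2)$. On $(a_0^2,a_1^2)$ it increases from $-\infty$ to $+\infty$ with positive derivative. In the exceptional case $a_0-b=\lambda$ and $a_1-b=\bar\lambda$. This proves (ii), and (i) for $p\le2$.

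\emph{The case $2<p\le3$.} Write
\[
(1-e^{-|\gamma|h})^{p-2}=h\,(1-e^{-|\gamma|h})^{p-3}\int_0^{|\gamma|}e^{-ah}\,da .
\]
It follows that $H(h)=\int he^{-ah}\,d\pi(a)$ for a positive measure $\pi$ on $[a_0,\infty)$. Differentiating \eqref{block} in $a$, we get
\[
\frac{m(z)}{2(b^2-\zeta^2)}=\int\Big[\frac{a^2+b^2}{(a^2-b^2)^2}\,\frac1{a^2-\zeta^2}+\frac{2a^2}{a^2-b^2}\,\frac1{(a^2-\zeta^2)^2}\Big]d\pi(a).
\]
If $0<\re\zeta<a_0$ and $\im\zeta>0$, then $(a^2-\zeta^2)^{-1}$ has argument in $(0,\frac\pi2)$. So the integrand has positive imaginary part. Since $m(\bar z)=\overline{m(z)}$ and $m<0$ on $(0,\lambda)$, this proves (i).

\emph{Proof of} (iii). As $\mu\to\CH$ we have $\gamma\to\beta\ne0$ and $b,\kappa\to0$, while $\lambda$ and $\lambda'$ stay away from $0$. Suppose that there are zeros with $0<\re z\le\kappa$ along a sequence of values of $\mu$. The proof of Lemma \ref{lem:mbasic} is uniform along it, so these zeros are bounded. Passing to a subsequence, $\zeta$ tends to a purely imaginary number with imaginary part $y$. Then
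\[
0=\frac{m(z)}{2(b^2-\zeta^2)}\longrightarrow\int_0^\infty H\big|_{\gamma=\beta}\,\frac{1-\cos yh}{y^2}\,dh>0,
\]
where the last quotient means $h^2/2$ if $y=0$. This is a contradiction.
\end{proof}

By Lemma \ref{lem:mbasic}, $Z$ has finitely many points in each strip $0<\re z\le a$ with $a<\bar\lambda$. It contains a point to the left of $\bar\lambda$, namely $z_\ast$ in the exceptional case and $\kappa$ otherwise. So $\nu_i$ is well defined and $0<\nu_i<\bar\lambda$.

\section{The linearized equation}\label{sec:linear}

Let $u$ be a positive solution; it is radial by (K3). We use Theorem \ref{thm:first}, whose proof relies only on Sections \ref{sec:prelim}--\ref{sec:osc}. We divide $v$ by $A$ and keep the letter $v$. Then $v=v(t)$ is bounded and positive, $v\to1$ as $t\to\infty$, and the right-hand side of its equation becomes $Qe^{-\kappa t}v^{\ps-1}$ with $Q=A^{\ps-p}$. Put
\[
W=\frac{v^{p-1}-1}{p-1},\qquad\cL_\delta W(t)=\int_{|h|>\delta}(W(t)-W(t+h))k(h)\,dh .
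\]
Throughout this section we assume that
\begin{equation}\label{hyp}
|W|\le Ce^{-\nu t}\ \text{ on }\R,\qquad0<\nu<\nu_i,\qquad\nu\ne\lambda,\qquad0<\Delta<\min\{\nu,\kappa,\bar\lambda-\nu\},
\end{equation}
and we write $\nu'=\nu+\Delta$. By the definition of $\nu_i$, either $\nu<\kappa$ or $\kappa=\lambda$. Constants $C$ may depend on $u$, $\nu$ and $\Delta$.

\begin{lemma}\label{lem:linineq}
Let $t_0$ be large and $0<\delta\le\frac12$. Suppose that a quadratic polynomial $q$ touches $W$ from above at $t_0$ on $[t_0-1,t_0+1]$, and that $|q'|+|q''|\le P$ there, with $P$ small. Then
\[
\cL_\delta W(t_0)-Qe^{-\kappa t_0}\le CP\delta^\sigma+C\delta^{-n_0}e^{-\nu't_0}.
\]
For contact from below, the same bound holds for the opposite of the left-hand side.
\end{lemma}

\begin{proof}
Write $v_0=v(t_0)$ and $v_1=v(t_0+h)$. Apply Lemmas \ref{lem:contact} and \ref{lem:lin}(i) to $\phi=(1+(p-1)q)^{1/(p-1)}$. This gives
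\[
\cL_\delta W(t_0)+\int_{|h|>\delta}\mathcal R\,dh\le Qe^{-\kappa t_0}v_0^{\ps-1}+CP\delta^\sigma,
\]
where
\[
\mathcal R=\big[J_p(v_0-e^{-\gamma h}v_1)-J_p(v_0-e^{-\gamma h}v_0)\big]K(h)-\frac{v_0^{p-1}-v_1^{p-1}}{p-1}\,k(h).
\]
Since $\nu'<\nu+\kappa$, replacing $v_0^{\ps-1}$ by $1$ costs $O(e^{-\nu't_0})$. Since $v$ is bounded and $v_0$ is close to $1$, \eqref{far} and \eqref{kbound} give $|\mathcal R|\le C\delta^{-n_0}\varpi(h)(v_1-v_0)^2$. Since $\nu'<2\nu$,
\begin{equation}\label{square}
(v_1-v_0)^2\le Ce^{-\nu't_0}(1+e^{-\nu'h}).
\end{equation}
Outside the exceptional case we have $\nu'<\lambda$, and integration in $h$ finishes the proof.

In the exceptional case we need a better bound for $h\le-1$. With $\xi=e^{\gamma h}\le e^{-\gamma}<1$ we have $\mathcal R=\xi^{1-p}K(h)\mathcal B$, where $\xi^{1-p}K(h)\le Ce^{\lambda h}$ and
\[
\mathcal B=J_p(\xi v_0-v_1)+(1-\xi)^{p-1}v_0^{p-1}-(1-\xi)^{p-2}(v_0^{p-1}-v_1^{p-1}).
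\]
The function $\mathcal B$ vanishes for $\xi=0$, so $|\mathcal B|\le C\xi v_1^{p-2}$ by \eqref{J1}. For $v_1$ near $v_0$ it is smooth, and it vanishes to second order at $v_1=v_0$; there $|\mathcal B|\le C\xi(v_1-v_0)^2$. Altogether,
\[
|\mathcal R|\le Ce^{(\lambda+\gamma)h}v_1^{p-2}(v_1-v_0)^2\qquad(h\le-1).
\]
For $-t_0\le h\le-1$ we have $v_1\ge c$. By \eqref{square} and $\nu'<\lambda+\gamma$, this range contributes $O(e^{-\nu't_0})$. For $h\le-t_0$ we have $v_1\ge ce^{\gamma(t_0+h)}$, because $\inf_{B_1}u>0$. This range contributes $O(e^{-(\lambda+\gamma)t_0})$. Contact from below is treated in the same way.
\end{proof}

Since $W$ is bounded, $\cL W$ is defined as a distribution by duality.

\begin{proposition}\label{prop:linear}
There is $c_1=c_1(N,s,p)\in(0,1)$ such that the following holds for each $\tau\in(0,c_1\Delta]$ and all large $T$.
\begin{enumerate}
\item $|W(t)-W(T)|\le Ce^{-(\nu+c_1\tau)T}$ whenever $|t-T|\le e^{-\tau T}$.
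\item $|\langle\cL W-Qe^{-\kappa t},\vp\rangle|\le Ce^{-(\nu+c_1\Delta)T}\|\vp\|_{C^2}$ for all $\vp\in C_c^\infty(T-\frac12,T+\frac12)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\epsilon=e^{-\nu T}$. Let $\chi$ be an even cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $r\in(0,1]$ and $\delta\le r/2$ define $k_r(h)=(1-\chi(h/r))k(h)$ and
\[
\cL_\delta^rW(t)=\int_{|h|>\delta}(W(t)-W(t+h))(k-k_r)\,dh,\qquad S_r(t)=Qe^{-\kappa t}+\int_\R W(t+h)k_r(h)\,dh .
\]
Then
\begin{equation}\label{split}
\cL_\delta W-Qe^{-\kappa t}=\cL^r_\delta W+\|k_r\|_1W-S_r,\qquad\|k_r\|_1\ge c .
\end{equation}
As $k=He^{-bh}$ with $H$ even and $H\le C|h|^{\sigma-3}$ near $0$, we also have
\begin{equation}\label{moments}
\Big|\int_{|h|>\delta}h\,(k-k_r)\,dh\Big|+\int_\R h^2(k-k_r)\,dh\le Cr^\sigma .
\end{equation}

\emph{Step 1: $|S_r'(t)|\le Cr^{-n_0-1}e^{-\nu t}$ for $t\ge0$.} If $\nu<\lambda$, then $\nu<\kappa$, and the bound follows from \eqref{kbound}.

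Let $\nu>\lambda$, so that we are in the exceptional case. By \eqref{kexp}, the function $k_r-k_0e^{\lambda h}$ and its derivative have norm at most $Cr^{-n_0-1}$ in $L^1(e^{-\nu h}dh)$. Hence $S_r-S_0e^{-\lambda t}$ and its derivative are $O(r^{-n_0-1}e^{-\nu t})$, where
\[
S_0=k_0\int_\R e^{\lambda t}W\,dt+Q\mathbf 1_{\{\kappa=\lambda\}} .
\]
For a large constant $B$, the maximum of $W-B\epsilon(t-T)^2$ over $[T-2,T+2]$ is attained in $[T-1,T+1]$. At that point, Lemma \ref{lem:linineq} and \eqref{split} with $r=1$, $\delta=\frac12$ give $-S_1\le C\epsilon$. Contact from below gives $S_1\le C\epsilon$ at some point of the same interval. Thus $|S_0|e^{-\lambda T}\le Ce^{-\nu T}$ for all large $T$, and $S_0=0$.

\emph{Step 2: proof of} (i). Let $\rho=e^{-\tau T/2}$, $r=\rho^{1/(2n_0+2)}$ and $\delta=\rho^{1+3/\sigma}$. Below, $c'>0$ depends only on $N,s,p$ and may decrease from line to line. If $\tau\le c'\Delta$, then $\epsilon\rho^{-2}\to0$ and $\delta^{-n_0}e^{-\nu'T}\le\epsilon\rho$. So for $P\le C\epsilon\rho^{-2}$ and $|t_0-T|\le2$, the right-hand side in Lemma \ref{lem:linineq} is at most $C\epsilon\rho$.

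Let $(t,t')$ be a maximum point over $[T-3,T+3]^2$ of
\[
\Xi(t,t')=W(t)-W(t')-\epsilon\rho^{-2}(t-t')^2-B\epsilon(t-T)^2 .
\]
Since $\Xi(T,T)=0$, for a large constant $B$ we have $|t-T|\le1$ and $|t-t'|\le C\rho$. Then $W$ is touched from above at $t$, and from below at $t'$, by polynomials with $P\le C\epsilon\rho^{-2}$. Subtracting the two inequalities of Lemma \ref{lem:linineq} and using \eqref{split},
\[
\cL^r_\delta W(t)-\cL^r_\delta W(t')+\|k_r\|_1(W(t)-W(t'))\le S_r(t)-S_r(t')+C\epsilon\rho .
\]
For $|h|\le1$, the inequality $\Xi(t+h,t'+h)\le\Xi(t,t')$ reads
\[
\big(W(t)-W(t+h)\big)-\big(W(t')-W(t'+h)\big)\ge-B\epsilon\big(2(t-T)h+h^2\big).
\]
By \eqref{moments}, it follows that $\cL^r_\delta W(t)-\cL^r_\delta W(t')\ge-C\epsilon r^\sigma$. Together with Step 1, this gives
\[
\max\Xi\le W(t)-W(t')\le C\epsilon(r^\sigma+\rho r^{-n_0-1})\le C\epsilon\rho^{c'} .
\]
Evaluating $\Xi$ at $(T,t'')$ and $(t'',T)$, where $|t''-T|\le\rho^2$, proves (i).

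\emph{Step 3: proof of} (ii). Fix $\tau=c'\Delta$ as in Step 2, with the corresponding $\rho$ and $\delta$. For $|t-T|\le2$ let
\[
W^\rho(t)=\max_{|t'-T|\le4}\big[W(t')-\epsilon\rho^{-2}(t-t')^2\big].
\]
The maximum is attained at a point $t^\ast$ with $|t^\ast-t|\le C\rho$. By (i) with $\tau/3$ in place of $\tau$, and by Step 1,
\[
|W^\rho(t)-W(t)|+|W(t^\ast)-W(t)|+|S_1(t^\ast)-S_1(t)|\le C\epsilon\rho^{c'} .
\]
Let $|t-T|\le1$. For $|h|\le1$ we have $W^\rho(t)-W^\rho(t+h)\le W(t^\ast)-W(t^\ast+h)$, so $\cL^1_\delta W^\rho(t)\le\cL^1_\delta W(t^\ast)$. Lemma \ref{lem:linineq} applies at $t^\ast$ and yields
\[
\cL^1_\delta W^\rho(t)+\|k_1\|_1W(t)-S_1(t)\le C\epsilon\rho^{c'} .
\]
Multiply by $0\le\vp\in C_c^\infty(T-1,T+1)$, integrate, and move $\cL^1_\delta$ onto $\vp$. As in \eqref{moments}, the adjoint of $\cL^1_\delta$ applied to $\vp$ is bounded by $C\|\vp\|_{C^2}$, and it differs from its limit as $\delta\to0$ by at most $C\delta^\sigma\|\vp\|_{C^2}$. Therefore
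\[
\langle\cL W-Qe^{-\kappa t},\vp\rangle\le C\epsilon\rho^{c'}\|\vp\|_{C^2}.
\]
The inf-convolution gives the corresponding lower bound. Any $\vp$ as in (ii) is a difference of two such nonnegative functions with $C^2$ norms at most $C\|\vp\|_{C^2}$. This proves (ii), with $c_1$ small enough.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Continuity is part of Lemma \ref{lem:reg}. If $\mu=0$, the assertions at the origin follow from that lemma and (K2). So we fix an end with $\gamma\ne0$.

\emph{Step 1: $v$ has a limit.} Let $M=\limsup_{t\to\infty}|v|$, which is finite by Proposition \ref{prop:upper}. We may assume that $M>0$ and, changing the sign of $u$ if necessary, that $M=\limsup v$. Suppose that $\liminf v<M$. By \eqref{holder}, there are $\omega\in(0,M)$, $\vartheta>0$ and $T_j\to\infty$ such that $v\le M-\omega$ on a subset of $[T_j,T_j+1]\times\Sp$ of measure $\vartheta$. The numbers $M_j=\sup_{t\ge T_j}v$ decrease to $M$. As $v$ is bounded, Lemma \ref{lem:osc} applies with $T_j$ and $M_j$ for large $j$. It gives $M\le M_j-\eta\omega$, which is impossible for large $j$. Hence $v$ tends to a limit $A$, uniformly in $\theta$.

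\emph{Step 2: the rate.} Let $L$ be as in Lemma \ref{lem:persist} and $\ell=L+3$. Let $\vartheta\le\frac12|\Sp|$ be a small constant, fixed below in terms of \eqref{holder}, and let $\eta$ be given by Lemma \ref{lem:osc}. Choose $\nu\in(0,\alpha/2)$, depending only on $N,s,p,\mu$, so small that
\begin{equation}\label{nu}
e^{-\nu\ell}\ge1-\frac\eta8,\qquad e^{\nu(\ell+a)}-1\le\frac{\eta^2}8e^{\alpha a}\quad\text{for all }a\ge0 .
\end{equation}
For $n\in\mathbb Z$ put $T_n=T_0+n\ell$ and $\omega_n=\omega_0e^{-\nu\ell n}$, where $\omega_0=|A|/2$ if $A\ne0$ and $\omega_0=1$ if $A=0$. We construct nested intervals $I_n=[M_n-\omega_n,M_n]$, symmetric about $0$ if $A=0$, such that $v\in I_n$ for $t\ge T_n$. This will give $v=A+O(e^{-\nu t})$.

For $n\le0$ we center $I_n$ at $A$. These intervals have the required property if $T_0$ is large, because $v$ is bounded and tends to $A$. Suppose that the intervals have been found up to some $n\ge0$. Nesting gives $M_{n-j}-M_n\le\omega_{n-j}-\omega_n$ for $j\ge0$. By \eqref{nu}, condition (a) of Lemma \ref{lem:osc} then holds with $M=M_n$, $\omega=\omega_n/8$ and any $T\ge T_n$. The same is true for $-v$, with $M=\omega_n-M_n$. In both cases $\omega\le|M|$ and $\omega/|M|\ge e^{-\nu\ell n}/24$. So (c) holds too, if $T_0$ is large.

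Let $A\ne0$. On at least half of $[T_n,T_n+1]\times\Sp$, the function $v$ lies on one side of the midpoint of $I_n$. So Lemma \ref{lem:osc} applies to $v$ or to $-v$, and shortens $I_n$ by $\eta\omega_n/8$ for $t\ge T_n+3$. By \eqref{nu}, we can choose $I_{n+1}$.

Let $A=0$, so that $M_n=\omega_n/2$. We have $|v|\le M_ne^{\nu(\ell+T_n-t)}$ for $t\le T_n$. Hence the growth assumption of Lemma \ref{lem:persist} holds with $T=T_n+L$ and $M=M_n$. Since $v\to0$, there must be a point with $T_n\le t\le T_n+L$ at which $v<M_n/2$. By \eqref{holder} with $M=2M_n$, we have $v\le\frac34M_n=M_n-\omega_n/8$ on a subset of some $[T,T+1]\times\Sp$, with $T\in[T_n,T_n+L]$. The measure of this subset is at least a constant $\vartheta=\vartheta(N,s,p,\mu)$. Lemma \ref{lem:osc} gives $v\le(1-\eta/4)M_n\le\omega_{n+1}/2$ for $t\ge T_{n+1}$. The same holds for $-v$, which completes the induction.

\emph{Step 3: positivity.} If $u\ge0$ and $u\not\equiv0$, then $A>0$ by Lemma \ref{lem:lower}. By (K2), $u>0$ in $\RN\setminus\{0\}$, and \eqref{twosided} follows.
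\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We use the notation of Section \ref{sec:linear}. Let $\nu_\sharp$ be the supremum of all $\nu<\nu_i$ such that $W=O(e^{-\nu t})$. By Theorem \ref{thm:first}, $\nu_\sharp>0$. Fix $\Delta=\frac14\min\{\nu_\sharp,\kappa,\bar\lambda-\nu_i\}$ and $g=c_1\Delta$. Then \eqref{hyp} holds for every $\nu\in(\nu_\sharp/2,\nu_\sharp)$ other than $\lambda$. Take such a $\nu$.

Write $\hat f(z)=\int_\R e^{zt}f(t)\,dt$. The function $\hat W$ is holomorphic for $0<\re z<\nu$. For $\vp\in C_c^\infty(-\frac12,\frac12)$ let $F=\cL(W\ast\vp)$. Then $|F|\le C\|\vp\|_{C^2}$ on $\R$, and Proposition \ref{prop:linear}(ii) gives
\[
|F(t)-Q\hat\vp(\kappa)e^{-\kappa t}|\le C\|\vp\|_{C^2}e^{-(\nu+g)t}\qquad(t\ge0).
\]
For small $\re z>0$ we have $\hat F=m\hat W\hat\vp$. Therefore
\begin{equation}\label{laplace}
m(z)\hat W(z)\hat\vp(z)=\frac{Q\hat\vp(\kappa)}{\kappa-z}+\mathcal G_\vp(z),
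\end{equation}
where $\mathcal G_\vp$ is holomorphic for $0<\re z<\nu+g$ and bounded by $C\|\vp\|_{C^2}$ on closed substrips.

At any given point, $\hat\vp\neq0$ for a suitable $\vp$. So $\hat W$ extends meromorphically to this strip, and $m\hat W-Q/(\kappa-z)$ is holomorphic there. The poles of $\hat W$ lie in $Z$; if $\kappa=\lambda$, the pole at $\kappa$ is cancelled by the pole of $m$. Applying \eqref{laplace} to $\vp''$ and using Lemma \ref{lem:mbasic}, we get
\[
|\hat W(z)\hat\vp(z)|\le C\|\vp\|_{C^4}|z|^{-2}
\]
on closed substrips, away from $Z\cup\{\lambda\}$.

Choose $\nu''\in(\nu+g/2,\nu+g)$ such that the line $\re z=\nu''$ avoids $Z\cup\{\lambda\}$. In the inversion formula for $W\ast\vp$, move the contour to this line. This gives
\[
|(W-\mathcal E)\ast\vp(t)|\le C\|\vp\|_{C^4}e^{-\nu''t},\qquad
\mathcal E(t)=-\sum_{z\in Z,\ \re z<\nu''}\operatorname*{Res}_{\zeta=z}\big(e^{-\zeta t}\hat W(\zeta)\big).
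\]
For a given large $t$, let $\vp$ be a standard mollifier of width $\rho=e^{-gt/20}$, so that $\|\vp\|_{C^4}\le C\rho^{-5}$. We have $|\mathcal E'|\le Ce^{-\nu t}$, since $\nu<\nu_i$. Proposition \ref{prop:linear}(i) with $\tau=g/20$ now yields
\begin{equation}\label{final}
W(t)=\mathcal E(t)+O\big(e^{-(\nu+c_1g/20)t}\big).
\end{equation}
The gain $c_1g/20$ does not depend on $\nu$, so we may choose $\nu>\nu_\sharp-c_1g/20$. Every term of $\mathcal E$ is a polynomial times $e^{-zt}$, with $\re z\ge\nu_i$. If $\nu_\sharp<\nu_i$, then \eqref{final} contradicts the definition of $\nu_\sharp$. Hence $\nu_\sharp=\nu_i$, and the terms of $\mathcal E$ with $\re z>\nu_i$ can be absorbed in the error.

Since $|x|^{\mu_i}u=A(1+W+O(W^2))$ and $t=-\log\varrho$, the expansion follows. At $z\ne\kappa$, the order of the pole of $\hat W$ is at most the order of the zero of $m$, which bounds the degree of $P_z$. If $m(\kappa)\ne0$, the term of $\mathcal E$ at $\kappa$ is $Qe^{-\kappa t}/m(\kappa)$. If $\kappa$ is a simple zero, this term is $(-Qt/m'(\kappa)+\mathrm{const})e^{-\kappa t}$. As $AQ=A^{\ps-p+1}$, the proof is complete.
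\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
In the cases of (i) we have $\kappa<\lambda$, so $m(\kappa)<0$. By Lemma \ref{lem:zeros}(i) and (iii), $m$ has no zero with $0<\re z\le\kappa$. Thus $\nu_i=\kappa$, and $\kappa$ is the only point of $Z$ on the line $\re z=\nu_i$. In case (ii), Lemma \ref{lem:zeros}(ii) gives $Z=\{z_\ast\}\cup(\{\kappa\}\setminus\{\lambda\})$ and the sign of $m(\kappa)$. All the expansions now follow from Theorem \ref{thm:second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
For small $s$ let $\mu=\Lambda(s^2)\in(0,\CH)$. Then $\mu_1=s^2$ and $\kappa_1/(ps)\to1$ as $s\to0$. Put $z=ps\xi$, with $\xi$ in a compact subset of $\{0<\re\xi<1\}$, and use \eqref{symbol}. Since $p>5$, the kernel $k$ is integrable near $0$, and the region $h\ge-1$ contributes $O(s^{2(p-2)})$ to $m_1(z)$. For $h\le-1$, \eqref{G} gives
\[
k(h)=(p-1)(1-e^{-s^2|h|})^{p-2}e^{-(ps+s^2)|h|}\big(g_0+O(e^{-2|h|})\big),
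\]
uniformly in $s$. Substituting $|h|=y/(ps)$, we obtain by dominated convergence
\[
\frac{(ps)^{p-1}\,m_1(ps\xi)}{(p-1)g_0\,s^{2(p-2)}}\longrightarrow\int_0^\infty(1-e^{\xi y})y^{p-2}e^{-y}\,dy=\Gamma(p-1)\big(1-(1-\xi)^{1-p}\big),
\]
locally uniformly in $\xi$. The limit vanishes at $\xi=1-\exp\big(\frac{2\pi\sqrt{-1}}{p-1}\big)$. This point is not real, and its real part lies in $(0,1)$ because $p>5$. Hurwitz's theorem gives the required zero of $m_1$ for small $s$.
\end{proof}

\end{document}
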